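\documentclass[12pt]{amsproc}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A short proof of conciseness]{A short proof that commutators of non-commutator words are concise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group-word is concise if, in every group where it takes finitely many values, these values generate a finite subgroup. Azevedo and Shumyatsky proved that $[u_1,u_2,u_3]$ is concise for non-commutator words $u_i$ in disjoint variables, and Fern\'andez-Alcober and Pintonello extended this to all multilinear commutators in such words. We give a short proof of the general theorem, using only Schur's theorem and the fact that a bounded homomorphism to $\Z$ is zero. We also show that $[u,v]$ is concise if $u$ is concise and $v$ is non-commutator.
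\end{abstract}
\maketitle

\section{Introduction}

Let $w$ be a group-word and $G$ a group. We write $G_w$ for the set of values taken by $w$ in $G$, and $w(G)$ for the subgroup that they generate. One calls $w$ concise if the finiteness of $G_w$ always implies that of $w(G)$. P. Hall expected all words to have this property, but Ivanov \cite{iv} found a counterexample.

Two classical families of words are concise. The first, due to Hall, consists of the non-commutator words, those in which some variable has non-zero exponent sum. The second consists of the multilinear (or outer) commutator words: a single variable is such a word, and so is the commutator of two such words having no variable in common. Their conciseness is a theorem of Wilson \cite{wi}, which followed work of Hall and Turner-Smith \cite{ts}.

More recent papers combine the two families. For non-commutator words $u_i$, the conciseness of $[u_1,u_2]$ was proved by Delizia, Shumyatsky, Tortora and Tota \cite{dstt}, and that of $[u_1,u_2,u_3]$ by Azevedo and Shumyatsky \cite[Theorem 1.2]{as}, who conjectured the same for $[u_1,\dots,u_r]$. Fern\'andez-Alcober and Pintonello confirmed the conjecture in \cite{fp1}, and in \cite{fp2} they obtained Theorem \ref{main} below.

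\medskip
{\sc Convention.} Words that are substituted for different variables, such as $u$ and $v$ in $[u,v]$, always involve disjoint sets of variables.
\medskip

Our main aim is to give a short proof of that theorem.

\begin{theorem}\label{main}
Let $w=w(x_1,\dots,x_r)$ be a multilinear commutator word and let $u_1,\dots,u_r$ be non-commutator words. Then $w(u_1,\dots,u_r)$ is concise. In particular, $[u_1,u_2,u_3]$ is concise, and so is $[u_1,\dots,u_r]$ for every $r$.
\end{theorem}

A single variable is a non-commutator word, so the statement includes Wilson's theorem as well as Theorems 1.2, 1.3 and 1.6 of \cite{as}.

The proofs in \cite{fp1,fp2} construct a normal series of the verbal subgroup such that on each factor a suitable word is linear in one variable. They then estimate how many values of the original word are needed to express the generators of each factor. We avoid both the series and the estimates by carrying a stronger property through the induction. Call a subset $S$ of a group \emph{ample} if every homomorphism $\langle S\rangle\to\Z$ that is bounded on $S$ is zero. The values of a non-commutator word clearly form an ample set, and a finite ample normal subset generates a finite subgroup by Schur's theorem. The only point of substance is that commutators of two ample normal subsets again form an ample set (Proposition \ref{key}).

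The underlying principle, that an expression which is linear in a variable cannot take few values unless these have finite order, is classical and is used throughout \cite{as,fp1,fp2}. Moreover, the three homomorphisms considered in Proposition \ref{key} correspond to the three portions of the series in \cite[Theorem 1.1]{fp2}. Our contribution is the choice of inductive hypothesis, which lets us treat a single commutator without looking inside its two entries.

Conciseness can also be studied within a class of groups $\mathcal X$, by requiring the defining implication only for $G\in\mathcal X$. If, in addition, $|w(G)|$ is bounded in terms of $w$ and $|G_w|$ for such groups, then $w$ is called boundedly concise in $\mathcal X$. The remaining theorem of \cite{as} is the profinite case of the following result.

\begin{theorem}\label{second}
Let $\mathcal X$ be the class of all groups or the class of profinite groups. If $u$ is (boundedly) concise in $\mathcal X$ and $v$ is a non-commutator word, then $[u,v]$ is (boundedly) concise in $\mathcal X$.
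\end{theorem}

The proof of the profinite case in \cite[Theorem 1.4]{as} depends on the solution of the Restricted Burnside Problem and on a theorem on verbal width. Ours needs neither. We have not found the case of all groups in the literature. It is a partial answer to the suggestion, made in \cite{as}, that a commutator of two concise words may always be concise.

Our proof of Theorem \ref{main}, unlike those in \cite{fp1,fp2}, does not produce a bound for the order of the verbal subgroup, although a bound exists for every concise word by an ultraproduct argument \cite{fm}. For the words in the conjecture, Theorem \ref{second} recovers the effective result of \cite{fp1}.

\begin{corollary}\label{cor}
If $u_1,\dots,u_r$ are non-commutator words, then $[u_1,\dots,u_r]$ is boundedly concise in the class of all groups.
\end{corollary}

Section 2 contains three elementary lemmas, and Theorem \ref{main} is proved in Section 3. Section 4, which is independent of Section 3, is devoted to Theorem \ref{second} and its corollary.

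\section{Preliminaries}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y=(y^{-1})^xy$, so that
\begin{equation}\label{id}
[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z.
\end{equation}
A subset of $G$ is normal if it is closed under conjugation. The set $G_w$ is normal for every word $w$.

\begin{lemma}\label{gen}
Let $S,T$ be normal subsets of a group $G$. Then the set $X=\{[s,t]\mid s\in S,\ t\in T\}$ is normal and $\langle X\rangle=[\langle S\rangle,\langle T\rangle]$.
\end{lemma}
\begin{proof}
Normality is clear. Modulo $\langle X\rangle$ the elements of $S$ commute with those of $T$, so $[\langle S\rangle,\langle T\rangle]\leq\langle X\rangle$. The reverse inclusion is obvious.
\end{proof}

The only result that we quote is Schur's theorem: if the centre of a group $H$ has finite index $k$, then $H'$ is finite, and its order is bounded in terms of $k$ (see \cite[10.1.4]{ro} and \cite[Section 4.1]{rofin}). The first part of the next lemma is a standard consequence.

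\begin{lemma}\label{schur}
Let $X$ be a normal subset of a group $G$ with $|X|=m<\infty$, and put $W=\langle X\rangle$.
\begin{enumerate}
\item[(i)] The index of $C_G(W)$ in $G$ is at most $m!$, and $W'$ is finite of order bounded in terms of $m$.
\item[(ii)] If $X$ is ample, then $W$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G$ permutes $X$ by conjugation, with kernel $C_G(W)$. Hence $|G:C_G(W)|\leq m!$ and $|W:Z(W)|\leq m!$, and (i) follows from Schur's theorem. Every homomorphism $W\to\Z$ is bounded on the finite set $X$. So if $X$ is ample, the finitely generated abelian group $W/W'$ has no non-zero homomorphism to $\Z$ and is therefore finite. This proves (ii).
\end{proof}

\begin{lemma}\label{base}
Let $u$ be a non-commutator word. Then there is an integer $n\geq1$ such that, in every group $G$, the set $G_u$ contains all $n$th powers. Moreover, $G_u$ is ample.
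\end{lemma}
\begin{proof}
Some variable has exponent sum $\pm n$ in $u$, with $n\geq1$. Substituting $g^{\pm1}$ for it and $1$ for the other variables gives $g^n\in G_u$. If a homomorphism $f\colon u(G)\to\Z$ is bounded on $G_u$ and $g\in u(G)$, then the integers $f(g^{kn})=knf(g)$ are bounded as $k$ varies. Hence $f(g)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{key}
If $S$ and $T$ are ample normal subsets of a group $G$, then so is $X=\{[s,t]\mid s\in S,\ t\in T\}$.
\end{proposition}
\begin{proof}
Put $M=\langle S\rangle$, $N=\langle T\rangle$ and $W=\langle X\rangle$. By Lemma \ref{gen}, $X$ is normal and $W=[M,N]$. Let $B$ be the set of homomorphisms $W\to\Z$ that are bounded on $X$. For a subgroup $H$ of $G$, say that $f\in B$ is $H$-invariant if $f(a^h)=f(a)$ for all $a\in W$ and $h\in H$. It is enough to check this for $h$ in a generating set of $H$. As $\Z$ is abelian, every $f\in B$ is $W$-invariant. The following two steps together show that $B=\{0\}$.

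\medskip
{\sc Step 1.} {\it If $f\in B$ is $M$-invariant or $N$-invariant, then $f=0$.}
\medskip

Suppose that $f$ is $M$-invariant, and let $t\in T$. By the first identity in \eqref{id}, the map $x\mapsto f([x,t])$ is a homomorphism $M\to\Z$. It is bounded on the ample set $S$, so it is zero. Thus $f$ vanishes on $X$, and $f=0$. If $f$ is $N$-invariant, the same argument applies to the maps $y\mapsto f([s,y])$ on $N$, where $s\in S$, by the second identity in \eqref{id}.

\medskip
{\sc Step 2.} {\it Every $f\in B$ is $N$-invariant.}
\medskip

Given $t\in T$ and $s\in S$, define homomorphisms $f_t,f_{s,t}\colon W\to\Z$ by
\begin{align*}
f_t(a)&=f(a^t)-f(a)=f([a,t]),\\
f_{s,t}(a)&=f_t(a)-f_t(a^s)=f_t([s,a]).
\end{align*}
Since $X$ is normal, $f_t\in B$. For $a\in W$ we have $s^a=s[s,a]$, and so \eqref{id} gives
$$[s^a,t]=[s,t]^{[s,a]}\,[[s,a],t].$$
Applying $f$, which is $W$-invariant, we obtain
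$$f_{s,t}(a)=f([s^a,t])-f([s,t]).$$
Both commutators on the right lie in $X$, because $S$ is normal. Hence the homomorphism $f_{s,t}$ is bounded on the whole group $W$, and so it is zero. This holds for all $s\in S$, which means that $f_t$ is $M$-invariant. By Step 1, $f_t=0$. This holds for all $t\in T$, which means that $f$ is $N$-invariant.
\end{proof}

We recall the statement that is to be proved.

\medskip
{\sc Theorem \ref{main}.} {\it Let $w=w(x_1,\dots,x_r)$ be a multilinear commutator word and let $u_1,\dots,u_r$ be non-commutator words. Then $w(u_1,\dots,u_r)$ is concise.}

\begin{proof}
Put $v=w(u_1,\dots,u_r)$ and let $G$ be any group. By Lemma \ref{schur}(ii) it suffices to show that $G_v$ is ample, and we do so by induction on $r$. The case $r=1$ is Lemma \ref{base}. If $r>1$, then $v=[\alpha,\beta]$, where $\alpha$ and $\beta$ are words of the same form built from fewer of the $u_i$. They have no variable in common, so $G_v=\{[s,t]\mid s\in G_\alpha,\ t\in G_\beta\}$. This set is ample by the induction hypothesis and Proposition \ref{key}.
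\end{proof}

Every subgroup is an ample set. The same induction therefore proves the other main result of \cite{fp2}: if $w$ is a multilinear commutator word and $N_1,\dots,N_r$ are normal subgroups of $G$ such that the set $\{w(g_1,\dots,g_r)\mid g_i\in N_i\}$ is finite, then this set generates a finite subgroup.

\section{Proof of Theorem \ref{second}}

In this section subgroups are generated in the abstract sense, even in a profinite group. This is harmless, since a subgroup of a profinite group is finite if and only if its closure is, and then the two coincide. We only factor out finite normal subgroups and centralizers of normal subgroups. These are closed, so all our quotients remain in $\mathcal X$.

The coset count in the third paragraph of the proof comes from \cite[Lemma 6.1]{as}. The second paragraph extends to the centralizer of $w(G)$ in $v(G)$ a computation made in \cite[Section 5]{as} for elements of $w(G)$. It is this step that replaces the deep results used there.

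\medskip
{\sc Theorem \ref{second}.} {\it Let $\mathcal X$ be the class of all groups or the class of profinite groups. If $u$ is (boundedly) concise in $\mathcal X$ and $v$ is a non-commutator word, then $[u,v]$ is (boundedly) concise in $\mathcal X$.}

\begin{proof}
Put $w=[u,v]$ and let $G\in\mathcal X$ satisfy $|G_w|\leq m$. Write $U=u(G)$, $V=v(G)$ and $W=w(G)$. Then $W=[U,V]\leq V$ by Lemma \ref{gen}. In view of Lemma \ref{schur}(i) we may factor out $W'$ and assume that $W$ is abelian. The same lemma shows that $D=C_V(W)$ has index at most $m!$ in $V$. Also, $D$ is normal in $G$ and contains $W$.

Let $n$ be the integer given by Lemma \ref{base} for $v$, and put $e=n\cdot m!$. If $a\in G_u$ and $d\in D$, then $[a,d]$ lies in $W$ and so commutes with $d$. By \eqref{id},
$$[a,d]^{kn}=[a,d^{kn}]\in G_w\qquad\text{for all }k\geq0.$$
Thus $[a,d]^n$ has order at most $m$, and $[a,d]$ belongs to $K=\{x\in W\mid x^e=1\}$. As $W$ is abelian and generated by at most $m$ elements, $K$ is a normal subgroup of $G$ of order at most $e^m$. Factor it out, keeping the same letters for the images. We now have
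$$[U,D]=1,\qquad W\leq D,\qquad |V:D|\leq m!.$$

Choose $b_1,\dots,b_l\in G_v$, with $l\leq m!$, which generate $V$ modulo $D$, and put $C=C_G(V)$. Suppose that $a_1,a_2\in G_u$ satisfy $[a_1,b_i]=[a_2,b_i]$ for all $i$. Then $a_1a_2^{-1}$ commutes with each $b_i$. It also centralizes $D$, being an element of $U$, and so it lies in $C$. Since there are at most $m^l$ tuples $([a,b_1],\dots,[a,b_l])$ with $a\in G_u$, the word $u$ takes at most $m^l$ values in $G/C$. By hypothesis, $UC/C$ has finite order, say $j$.

Finally, let $a\in G_u$ and $b\in G_v$. The element $[a,b]$ lies in $D$ and hence commutes with $a$. Therefore $[a,b]^j=[a^j,b]=1$, and it follows that $|W|\leq j^m$. The two subgroups that we factored out have order bounded in terms of $m$ and $v$, so the original $w(G)$ is finite. If $u$ is boundedly concise in $\mathcal X$, then $j$ is bounded in terms of $m$ and $u$, and so $|w(G)|$ is bounded in terms of $m$ and $w$.
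\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{second} and induction it is enough to treat a single non-commutator word $u$. Let $|G_u|\leq m$ and take $n$ as in Lemma \ref{base}. For $g\in G$, all powers of $g^n$ lie in $G_u$, so $g^{n\cdot m!}=1$. Hence $|u(G):u(G)'|\leq(n\cdot m!)^m$, and Lemma \ref{schur}(i) bounds $|u(G)'|$.
\end{proof}

\end{document}
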